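\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[centering,vscale=0.72,hscale=0.70]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\SG}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\G}{\mathbf G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cc}{\mathsf c}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\zz}{\mathbf z}
\newcommand{\be}{\mathbf e}
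\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Diag}{Diag}

\title[On the ellipsitomic KZB connection]{A short proof of flatness and formality\\
for the universal ellipsitomic KZB connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\Gamma=\Z/M\Z\times\Z/N\Z$, Calaque and Gonzalez constructed a flat connection
over the moduli space of $\Gamma$-structured elliptic curves with $n$ marked points.
They showed that its monodromy computes the prounipotent completion of a twisted pure
braid group of the torus. We give a short, self-contained proof of both results, for
all $n$, $M$ and $N$. It rests on one elementary fact: in the Lie algebra of
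infinitesimal ellipsitomic braids, erasing a strand has a free kernel. Flatness in all
directions then comes down to one residue and Liouville's theorem. Fay's identity, the
heat equation and the relations between braids are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The monodromy of the universal Knizhnik--Zamolodchikov connection identifies the Malcev
Lie algebra of the pure braid group with a completed graded Lie algebra (see \cite{Dr}).
In genus one the same role is played by the universal
Knizhnik--Zamolodchikov--Bernard (KZB) connection of Calaque--Enriquez--Etingof
\cite{CEE} and Levin--Racinet \cite{LR}, which recovers a theorem of Bezrukavnikov
\cite{Be}. Calaque and Gonzalez \cite{CG} twisted it by a finite group
$\Gamma=\Z/M\Z\times\Z/N\Z$ of torsion points. Their main result has two parts:
\begin{itemize}
\item an explicit one-form, with values in a Lie algebra
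$\ft_{1,n}^\Gamma\rtimes\fd^\Gamma$, defines a flat connection over the moduli space
$\cM_{1,n}^\Gamma$, and hence over twisted configuration spaces
\cite[Theorems 1.11, 3.9 and 3.12]{CG};
\item its monodromy identifies the prounipotent completion of the twisted pure braid
group $\PB_{1,n}^\Gamma$ with $\exp(\hat\ft_{1,n}^\Gamma)$, and likewise for the
relative completion of the full braid group \cite[Theorem 5.5]{CG}.
\end{itemize}
We reprove them as Theorems \ref{thm:flat} and \ref{thm:formal}, together with the
existence of the action of $\fd^\Gamma$ and the reduced, unordered and
$\Gamma^n$-equivariant variants. No result of \cite{CEE} or \cite{CG} is assumed.

\medskip
\noindent\textbf{Earlier proofs.}
In \cite{CG}, which follows \cite{CEE}, every bracket is expanded. A first computation
shows that the generators of $\fd^\Gamma$ act by derivations. A second reduces flatness
in the marked points to Fay's identity. A third treats the modular direction, first for
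$n=2$ and then in general, using the heat equation and a further theta identity.
Formality is then deduced from relations between elliptic braids. The other treatments
of the genus one connection that we know, those of Hain \cite{Ha} and Hopper \cite{Ho}
and the algebraic construction of Fonseca--Matthes \cite{FM} by bar complexes, concern
the punctured universal curve, that is, the reduced case $n=2$. For recent work on the
modular directions in higher genus, see \cite{DESZ}.

\medskip
\noindent\textbf{The present proof.}
We first check that the generators of $\ft_{1,n}^\Gamma$ carrying a given index $k$
generate a free Lie algebra $\ff_k$, which is an ideal. So an element of $\ff_k$ of
degree at least two is zero as soon as it commutes with the generator $x_k$. This
replaces the steps above as follows.
\begin{itemize}
\item The two difficult relations in the construction of the derivations are obtained
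from the easy ones, by bracketing with $x_k$.
\item A quasi-periodic entire function with values in degrees at least two of
$\hat\ff_k$ vanishes. So the curvature is zero once it has no pole. The absence of a
pole is read off the defining relations, in all directions and for all $n$ at once.
\item The algebra $\ff_n$ matches the free fundamental group of the fibre of the map
forgetting the last point. Formality follows by induction on $n$.
\end{itemize}
Equivariance remains a direct verification, which we reduce to the transformation law of
one scalar function.

\medskip
\noindent\textbf{Sources of the ideas.}
The objects and the formulas are those of \cite{CEE,CG}. Proving an elliptic
Yang--Baxter equation by cancelling poles is classical \cite{BD}. The closest precedent
for our flatness argument is the work of Enriquez \cite{En}. On a fixed curve of any
genus, and for $\Gamma=0$, it derives flatness from automorphy and residue properties
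combined with algebraic results on the Lie algebra. Free kernels and centralizers of
generators are familiar tools in genus zero \cite{Ko,FR,Dr,Ih}. On the side of
fundamental groups, the analogue of Proposition \ref{prop:free} is in
Nakamura--Takao--Ueno \cite{NTU} for $\Gamma=0$, and in Maassarani \cite{Ma} for orbit
configuration spaces. We need it for the Lie algebra given by generators and relations,
before formality is known, so we prove it directly. The gauge in Lemma
\ref{lem:cocycle} is that of Brown--Levin \cite{BL}. The proof of Proposition
\ref{prop:equiv} extends the habit, common for $n=2$ \cite{LR,Ha}, of treating $y$ as
$\pm(\ad x)^{-1}t$.

\medskip
\noindent\textbf{Plan of the paper.}
\begin{itemize}
\item Section \ref{sec:lie} proves freeness and draws two vanishing lemmas from it.
\item Section \ref{sec:der} constructs the derivations and the structure group.
\item Section \ref{sec:conn} defines the connection, and proves that it is equivariant
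and flat.
\item Section \ref{sec:formal} proves that the completed monodromy is an isomorphism.
\item The appendix explains two corrections that the Eisenstein coefficients of
\cite{CG} require, and the sense in which the term ``filtered-formality'' must be read.
\end{itemize}
We work over $\C$. Functions with values in a completed graded space are treated degree
by degree.

\section{The Lie algebra of infinitesimal ellipsitomic braids}\label{sec:lie}

\subsection{Generators and relations}

Let $V=\C x\oplus\C y$, with the skew form $\langle x,y\rangle=1$. The graded Lie
algebra $\ft=\ft_{1,n}^\Gamma$ has generators $v_i$ of degree $1$, linear in $v\in V$,
and $t_{ij}^\alpha=t_{ji}^{-\alpha}$ of degree $2$, where $1\le i\ne j\le n$ and
$\alpha\in\Gamma$. Put $T_{ij}=\sum_\alpha t_{ij}^\alpha$. For distinct $i,j,k,l$, the
relations are
\begin{gather}
[v_i,w_j]=\langle v,w\rangle T_{ij},\qquad
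[v_i,w_i]=-\langle v,w\rangle\sum_{m\ne i}T_{im},\label{R1}\\
[t_{ij}^\alpha,a]=0\quad\text{for}\quad
a=v_k,\quad v_i+v_j,\quad t_{kl}^\beta,\quad t_{ik}^{\alpha+\beta}+t_{jk}^\beta.
\label{R2}
\end{gather}
The elements $\sum_iv_i$ are central, and $\bar\ft$ is the quotient by them. A hat
denotes degree completion. We write $X_i=\ad x_i$; these operators commute.

The group $\SL_2(\C)=\SL(V)$ acts on $\ft$, fixing the $t_{ij}^\alpha$. There is a
commuting action of $\Sigma=\Gamma^n\rtimes\SG_n$: permutations act on the indices, and
$(\beta_1,\dots,\beta_n)$ fixes the $v_i$ and sends $t_{ij}^\alpha$ to
$t_{ij}^{\alpha+\beta_i-\beta_j}$.

\subsection{Erasing a strand}

Let $\ff_k\subset\ft$ be the subalgebra generated by $x_k$, $y_k$ and the
$t_{jk}^\alpha$.

\begin{proposition}\label{prop:free}
The subalgebra $\ff_k$ is an ideal, and $\ft/\ff_k=\ft_{1,n-1}^\Gamma$. If $n\ge2$, it
is freely generated by $x_k$, $y_k$ and all but one of the $t_{jk}^\alpha$.
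\end{proposition}

\begin{proof}
We may take $k=n\ge2$. Let $\ff$ have generators $x$, $y$, $t_j^\beta$ ($j<n$,
$\beta\in\Gamma$) and the single relation $[x,y]+\sum_jT_j=0$, where
$T_j=\sum_\beta t_j^\beta$. The relation eliminates any one $t_j^\beta$, so $\ff$ is
free. It maps onto $\ff_n$ by $v\mapsto v_n$, $t_j^\beta\mapsto t_{jn}^\beta$. For
$i,j<n$, define derivations of $\ff$ by
\begin{equation}\label{rho}
\begin{aligned}
\rho(v_i)&:\quad w\mapsto\langle v,w\rangle T_i,&
t_i^\beta&\mapsto[t_i^\beta,v],\\
\rho(t_{ij}^\alpha)&:\quad t_i^{\alpha+\beta}\mapsto[t_i^{\alpha+\beta},t_j^\beta],\quad&
t_j^\beta&\mapsto[t_j^\beta,t_i^{\alpha+\beta}],
\end{aligned}
\end{equation}
the other generators being sent to $0$. They respect the relation: the first sends
$[x,y]$ to $-[T_i,v]$ and $T_i$ to $[T_i,v]$, and the second kills $T_i+T_j$.

Consider the relations \eqref{R1}, \eqref{R2} in which one of $i,j,k,l$ equals $n$.
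They say exactly that the relation of $\ff$ holds in $\ff_n$, and that $\ad v_i$ and
$\ad t_{ij}^\alpha$ ($i,j<n$) act on the generators of $\ff_n$ by \eqref{rho}. Hence
$\ff_n$ is an ideal, and the quotient is read off the presentation.

Set $\rho(v_n)=\ad v$ and $\rho(t_{jn}^\beta)=\ad t_j^\beta$. It suffices to show that
$\rho$ defines a morphism $\ft\to\Der(\ff)$. Indeed, the composite
$\ff\to\ft\to\Der(\ff)$ is then $\ad$, which is injective because a free Lie algebra of
rank at least two has trivial centre. The relations just considered hold for $\rho$,
since $[D,\ad a]=\ad(Da)$. So let $i,j,k,l<n$.

\emph{Relations \eqref{R1}.} The derivation $[\rho(v_i),\rho(w_j)]$ sends $t_i^\beta$
to $\langle v,w\rangle[t_i^\beta,T_j]$, sends $t_j^\beta$ to
$\langle v,w\rangle[t_j^\beta,T_i]$, and kills the other generators. So does
$\langle v,w\rangle\rho(T_{ij})$. The second relation follows from the first, because
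$\sum_{m=1}^n\rho(v_m)$ kills every generator.

\emph{Relations \eqref{R2}.} Let $\Theta=\rho(t_{ij}^\alpha)$ and
$S^\gamma=t_i^{\alpha+\gamma}+t_j^\gamma$ for $\gamma\in\Gamma$. Then $\Theta$ sends
each of the two summands $t$ of $S^\gamma$ to $[t,S^\gamma]$. It kills $S^\gamma$ and
the generators that are not such summands. Let $a$ be as in \eqref{R2}. By \eqref{rho},
$\rho(a)$ maps these last generators into $\ker\Theta$, since $t_i$ and $t_j$ enter
their images only through the $S^\gamma$. It sends both summands $t$ of $S^\gamma$ to
$[t,b]$, with the same $b\in\ker\Theta$: in the four cases, $b=0$, $v$, $0$,
$t_k^{\gamma-\beta}$. Thus $\Theta\rho(a)$ and $\rho(a)\Theta$ both send $t$ to
$[[t,S^\gamma],b]$, and both kill the other generators.
\end{proof}

\subsection{Two vanishing lemmas}

Write $\hat\ff_k^{\ge2}$ for the part of $\hat\ff_k$ in degrees at least two.

\begin{lemma}\label{lem:central}
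The operator $X_k$ is injective on $\hat\ff_k^{\ge2}$.
\end{lemma}

\begin{proof}
For $n=1$ the space is zero. For $n\ge2$, it suffices to recall that the centralizer of
a free generator $x$ is $\C x$. Indeed, let $a\notin\C[x]$ lie in the free associative
algebra. Among the words of $a$ that are not powers of $x$, choose $w$ with the longest
initial run of $x$'s. Then $xw$ occurs in $xa$ but not in $ax$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $\tau$ lie in the upper half-plane $\HH$. If $f:\C\to\hat\ff_k^{\ge2}$ is
holomorphic, with $f(z+1)=f(z)$ and $f(z+\tau)=e^{-2\pi\ii X_k}f(z)$, then $f=0$.
\end{lemma}

\begin{proof}
Otherwise, let $f_m$ be the nonzero component of lowest degree. It is elliptic and
entire, hence constant. In the next degree,
$f_{m+1}(z+\tau)-f_{m+1}(z)=-2\pi\ii X_kf_m$. The integral of the left side over
$[0,1]$ vanishes, by Cauchy's theorem and $1$-periodicity. So $X_kf_m=0$, contradicting
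Lemma \ref{lem:central}.
\end{proof}

\section{Derivations and the structure group}\label{sec:der}

\subsection{The derivations $\xi_{s,\gamma}$}

Fix $s\ge0$ and $\gamma\in\Gamma$, and set
\[
C_{ij}^\alpha=X_i^st_{ij}^{\alpha-\gamma}+X_j^st_{ij}^{\alpha+\gamma},\qquad
D_{ij}=\sum_{p+q=s-1}\ \sum_{\beta\in\Gamma}
[X_i^pt_{ij}^{\beta-\gamma},X_j^qt_{ij}^\beta].
\]
These elements lie in the subalgebra generated by $x_i$ and the $t_{ij}^\beta$, on which
$X_j=-X_i$. We have
\begin{equation}\label{CD}
C_{ij}^\alpha=C_{ji}^{-\alpha},\qquad D_{ij}=-D_{ji},\qquad
X_jD_{ij}=-X_iD_{ij}=\sum_\alpha[t_{ij}^\alpha,C_{ij}^\alpha].
\end{equation}
The first two equalities come from reindexing. For the third, $X_iD_{ij}$ telescopes to
$\sum_\beta\big([X_i^st_{ij}^{\beta-\gamma},t_{ij}^\beta]
-[t_{ij}^{\beta-\gamma},X_j^st_{ij}^\beta]\big)$.

\begin{proposition}\label{prop:der}
There is a $\Sigma$-equivariant derivation $\xi=\xi_{s,\gamma}$ of $\ft$, of degree
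$s+2$, with
\[
\xi(x_i)=0,\qquad \xi(y_i)=\sum_{j\ne i}D_{ij},\qquad
\xi(t_{ij}^\alpha)=[t_{ij}^\alpha,C_{ij}^\alpha].
\]
It kills $\sum_iv_i$ and preserves each $\ff_k$.
\end{proposition}

\begin{proof}
Write $\ft=\mathcal L/I$, with $\mathcal L$ free on the space of generators. The
formulas define a $\Sigma$-equivariant derivation $\xi:\mathcal L\to\ft$. For $r\in I$
we have $\xi[a,r]=[a,\xi r]$, so $J=I\cap\ker\xi$ is an ideal of $\mathcal L$. We show,
by induction on $n$, that $J$ contains all the defining relations.

(a) The relations \eqref{R1} other than $[y_i,y_j]$ lie in $J$, by \eqref{CD} and
because $X_kD_{ij}=0$ for $k\ne i,j$. Moreover $\sum_my_m$ is central in $\ft$, and is
killed by $\xi$ by \eqref{CD}. Hence $[\sum_my_m,\mathcal L]\subset J$.

(b) For a relation \eqref{R2} not involving $y$, the Jacobi identity gives
\[
\xi[t_{ij}^\alpha,a]=\big[t_{ij}^\alpha,\,[C_{ij}^\alpha,a]+\xi a\big].
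\]
If $a$ is $x_k$, $x_i+x_j$ or $t_{kl}^\beta$, then $[C_{ij}^\alpha,a]=0$ and $\xi a$
commutes with $t_{ij}^\alpha$. In the last case, the action of $\Gamma^n$ lets us take
all upper indices to be $0$, and we omit them. The element $t_{ik}$ commutes with $x_j$
and with every $t_{ij}^\beta+t_{kj}^\beta$, hence with $C_{ij}+C_{kj}$. Thus
$[C_{ij},t_{ik}]=[t_{ik},C_{jk}]$, and symmetrically $[C_{ij},t_{jk}]=[t_{jk},C_{ik}]$.
For $a=t_{ik}+t_{jk}$ we get
\[
[C_{ij},a]+\xi a=[t_{ik}+t_{jk},\,C_{ik}+C_{jk}],
\]
and $t_{ij}$ commutes with both entries of this bracket.

(c) The remaining relations need no computation. By Lemma \ref{lem:central},
\begin{equation}\label{test}
\text{if $r\in I$, $\ \xi r\in\ff_k$ and $[x_k,r]\in J$, then $r\in J$.}
\end{equation}
Let $r=[y_k,t_{ij}^\alpha]$. Then $\xi r\in\ff_k$, because this ideal contains $y_k$
and $\xi y_k$. By (a) and (b),
$[x_k,r]\equiv-\sum_{m\ne k}[T_{km},t_{ij}^\alpha]\equiv0$ modulo $J$. So $r\in J$.
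Subtracting these relations from $[\sum_my_m,t_{ij}^\alpha]$ gives
$[y_i+y_j,t_{ij}^\alpha]\in J$.

Finally let $r=[y_i,y_j]$. If $n=2$, then $r=[y_i+y_j,y_j]\in J$ by (a). Otherwise
choose $k\ne i,j$. The induction hypothesis, applied to $\ft/\ff_k$, gives
$\xi r\in\ff_k$. Also $[x_k,r]\equiv[T_{ki},y_j]+[y_i,T_{kj}]\equiv0$ modulo $J$. So
\eqref{test} applies again.
\end{proof}

\subsection{The Lie algebra $\fd^\Gamma$ and the group $\G$}

Let $\be,\bh,\Delta_0$ be the standard basis of $\fsl_2$, so that $\be y=x$, $\bh x=x$
and $\Delta_0x=y$. The Lie algebra $\fd^\Gamma$ is generated by $\fsl_2$, in degree
$0$, and elements $\delta_{s,\gamma}$ of degree $s+2$ ($s\ge0$, $\gamma\in\Gamma$),
subject to
\[
\delta_{s,-\gamma}=(-1)^s\delta_{s,\gamma},\quad [\be,\delta_{s,\gamma}]=0,\quad
[\bh,\delta_{s,\gamma}]=s\,\delta_{s,\gamma},\quad
(\ad\Delta_0)^{s+1}\delta_{s,\gamma}=0.
\]
The $\xi_{s,\gamma}$ satisfy the first three relations, as one sees on generators. The
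fourth follows: $\xi_{s,\gamma}$ is a highest weight vector of weight $s$ in the
finite-dimensional $\fsl_2$-module of derivations of degree $s+2$. So $\fd^\Gamma$ acts
on $\ft$ and on $\bar\ft$.

The kernel $\fd_+^\Gamma$ of $\fd^\Gamma\to\fsl_2$ is positively graded, with
finite-dimensional components. We can therefore form
\[
\G=\exp\big((\ft\rtimes\fd_+^\Gamma)^\wedge\big)\rtimes\SL_2(\C),
\]
and similarly $\bar\G$ with $\bar\ft$. Each $\hat\ff_k$ is an ideal of the Lie algebra
$\fg$ of $\G$. The group $\Sigma$ acts on $\G$, trivially on $\fd^\Gamma$.

\section{The bundle with flat connection on moduli spaces}\label{sec:conn}

\subsection{Moduli spaces and principal bundles}

Let $L=\frac1M\Z\times\frac1N\Z$, so that $\Gamma=L/\Z^2$. For $\lambda=(p,q)\in L$,
write $\bar\lambda$ for its class and $\lambda(\tau)=p+q\tau$. Put $z_{ij}=z_i-z_j$,
and let $\Diag\subset\C^n\times\HH$ be the union of the hypersurfaces
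$z_{ij}=\lambda(\tau)$, for $i\ne j$ and $\lambda\in L$.

The group $\SL_2^\Gamma(\Z)$ consists of the
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with
$M\mid c$, $N\mid b$, and $a\equiv d\equiv1$ modulo both $M$ and $N$. We always write
$\nu=c\tau+d$. For such $g$,
\begin{equation}\label{lift}
\nu\,\lambda(g\tau)=\lambda'(\tau),\qquad\text{where }
\lambda'=(dp+bq,\,cp+aq)\equiv\lambda\pmod{\Z^2}.
\end{equation}
The function $r(z,\tau)=\operatorname{Im}z/\operatorname{Im}\tau$ satisfies
\begin{equation}\label{r}
r(z/\nu,g\tau)=\nu\,r(z,\tau)-cz,
\end{equation}
since both sides are $\mathbb R$-linear in $z$ and agree at $a\tau+b$ and $c\tau+d$.

The group $\cJ=L^n\rtimes(\SL_2^\Gamma(\Z)\times\SG_n)$ acts on $\C^n\times\HH$,
preserving $\Diag$. The copy $\lambda_i$ of $\lambda$ in the $i$th factor adds
$\lambda(\tau)$ to $z_i$, the group $\SG_n$ permutes the $z_i$, and
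$g(\zz,\tau)=(\zz/\nu,g\tau)$. By \eqref{lift} there is a natural surjection
$\cJ\to\Sigma$, $h\mapsto\bar h$. The moduli space $\cM_{1,n}^\Gamma$ is the orbifold
quotient of $(\C^n\times\HH)-\Diag$ by its kernel.

\begin{lemma}\label{lem:cocycle}
There are holomorphic maps $\cc_h:\C^n\times\HH\to\G\rtimes\Sigma$ ($h\in\cJ$) with
$\cc_{hh'}=(h'^*\cc_h)\,\cc_{h'}$, such that $\cc_\sigma=\sigma$ for $\sigma\in\SG_n$
and
\[
\cc_{\lambda_i}=e^{-2\pi\ii qx_i}\bar\lambda_i,\qquad
\cc_g=e^{2\pi\ii c\sum_kz_kx_k}\,m_g,\qquad
m_g=\begin{pmatrix}\nu&2\pi\ii c\\0&\nu^{-1}\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Matrix multiplication gives $m_{gg'}(\tau)=m_g(g'\tau)m_{g'}(\tau)$. Put
$Q=\exp(2\pi\ii\sum_kr(z_k,\tau)x_k)$. If $h$ has image $g$ in $\SL_2^\Gamma(\Z)$, set
$\cc_h=(h^*Q)^{-1}m_g\bar h\,Q$. This is a cocycle. By \eqref{r} it takes the stated
values on generators, so it is holomorphic.
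\end{proof}

Restricted to $\ker(\cJ\to\Sigma)$, this is the cocycle defining the principal
$\G$-bundle $\mathcal P_{n,\Gamma}$ over $\cM_{1,n}^\Gamma$ in \cite{CG}.

\subsection{The connection form}

Let $\theta(z|\tau)$ be the odd Jacobi theta function, normalized by
$\partial_z\theta(0|\tau)=1$. Its zeros are simple and form the lattice $\Z+\tau\Z$.
Beyond this, we use only the classical laws
\[
\theta(z+1)=-\theta(z),\quad
\theta(z+\tau)=-e^{-\pi\ii\tau-2\pi\ii z}\theta(z),\quad
\theta(z/\nu|g\tau)=\nu^{-1}e^{\pi\ii cz^2/\nu}\theta(z|\tau).
\]
For $\alpha\in\Gamma$, with lift $\lambda=(p,q)$, define a Laurent series in $u$ by
\[
F_\alpha(u,z|\tau)=e^{-2\pi\ii qu}\,
\frac{\theta(z-\lambda(\tau)+u)}{\theta(z-\lambda(\tau))\,\theta(u)}
=\frac1u+k_\alpha(u,z|\tau).
\]
It does not depend on the lift, it satisfies $F_{-\alpha}(-u,-z)=-F_\alpha(u,z)$, and
\begin{equation}\label{F}
\begin{aligned}
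F_\alpha(u,z+\lambda(\tau)|\tau)&=e^{-2\pi\ii qu}F_{\alpha-\bar\lambda}(u,z|\tau)
\qquad\text{for all }\lambda=(p,q)\in L,\\
F_\alpha(u,z/\nu|g\tau)&=\nu\,e^{2\pi\ii czu}F_\alpha(\nu u,z|\tau).
\end{aligned}
\end{equation}
For the second law, use a lift $\lambda$ on the left and the lift $\lambda'$ of
\eqref{lift} on the right; the exponentials agree by \eqref{r} at $z=\lambda'(\tau)$.

Each $k_\alpha$ is a power series in $u$. Near $z=0$, the series $k_0-1/z$ and
$k_\alpha$ ($\alpha\ne0$) are holomorphic. Hence so is $k'_\alpha=\partial_uk_\alpha$,
for every $\alpha$. Define $A_{s,\gamma}(\tau)$ by
\begin{equation}\label{A}
\sum_{s\ge0}A_{s,\gamma}(\tau)u^s=-k'_{-\gamma}(u,0|\tau),\qquad
\text{except that }A_{0,0}:=0
\end{equation}
(see \S\ref{app:A} for this normalization). By parity,
$A_{s,-\gamma}=(-1)^sA_{s,\gamma}$. The \emph{universal ellipsitomic KZB connection} is
$\dd-\eta$, where $\eta=\eta_0+\sum_{i<j}\eta_{ij}+\varepsilon$ and
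\begin{gather*}
\eta_0=-\sum_iy_i\,\dd z_i-\Delta_0\frac{\dd\tau}{2\pi\ii},\qquad
\varepsilon=-\frac12\sum_{s,\gamma}A_{s,\gamma}\,\delta_{s,\gamma}
\frac{\dd\tau}{2\pi\ii},\\
\eta_{ij}=\sum_\alpha\Big(k_\alpha(X_i,z_{ij}|\tau)\,\dd z_{ij}
+k'_\alpha(X_i,z_{ij}|\tau)\frac{\dd\tau}{2\pi\ii}\Big)t_{ij}^\alpha.
\end{gather*}
The form $\eta$ is holomorphic outside $\Diag$. By parity again, $\eta_{ij}=\eta_{ji}$.

\subsection{Equivariance}

\begin{proposition}\label{prop:equiv}
For every $h\in\cJ$, we have $h^*\eta=\dd\cc_h\,\cc_h^{-1}+\Ad(\cc_h)\eta$.
\end{proposition}

\begin{proof}
It suffices to treat generators. The case of permutations follows from
$\eta_{ij}=\eta_{ji}$, so let $h$ be $\lambda_i$ or $g$.

\emph{The term $\varepsilon$.} Differentiate the second law \eqref{F} in $u$ and let
$z\to0$. This gives
\begin{equation}\label{anomaly}
k'_\alpha(u,0|g\tau)=\nu^2k'_\alpha(\nu u,0|\tau)+
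\begin{cases}2\pi\ii c\nu&\text{if }\alpha=0,\\0&\text{otherwise,}\end{cases}
\end{equation}
so $A_{s,\gamma}(g\tau)=\nu^{s+2}A_{s,\gamma}(\tau)$. Now $\Ad(\cc_{\lambda_i})$ fixes
$\delta_{s,\gamma}$, and $\Ad(\cc_g)$ multiplies it by $\nu^s$. Hence
$h^*\varepsilon=\Ad(\cc_h)\varepsilon$.

It remains to prove the identity for $\eta-\varepsilon$. This form takes values in
\[
W=\fsl_2\oplus V^n\oplus U,\qquad
U=\bigoplus_{i<j,\ \alpha}\C[[X_i]]\,t_{ij}^\alpha.
\]
The $X_i^st_{ij}^\alpha$ are linearly independent, as one sees by erasing all strands
but two and using Proposition \ref{prop:free}. The space $W$ is stable under $\Gamma^n$
and under the subalgebra $\fb$ spanned by $\be$, $\bh$ and the $x_k$. The form
$\dd\cc_h\,\cc_h^{-1}$ takes values in $\fb$. So both sides of the identity lie in $W$.

\emph{The identity modulo $U$.} Here we compute in the group $V^n\rtimes\SL_2(\C)$,
with $V^n$ abelian. We have $\eta_0=\dd P\,P^{-1}$ for
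$P=e^{-\sum z_ky_k}e^{-\tau\Delta_0/2\pi\ii}$. The identity therefore says that
$(h^*P)^{-1}\cc_hP$ is constant. Multiplying out, this element equals
\[
e^{py_i-2\pi\ii qx_i}\quad\text{for }h=\lambda_i,\qquad
\begin{pmatrix}d&2\pi\ii c\\b/2\pi\ii&a\end{pmatrix}\quad\text{for }h=g.
\]

\emph{The coefficient of $t_{ij}^\alpha$.} For $i<j$, define a linear map
$\ell=\ell_{ij}^\alpha:W\to\C((u))$ by
\[
f(X_i)t_{ij}^\alpha\mapsto f(u),\qquad y_i\mapsto-u^{-1},\qquad
y_j\mapsto u^{-1},\qquad\Delta_0\mapsto u^{-2},
\]
and by zero on $\fb$, on the other $y_k$ and on the other summands of $U$. These maps
separate the points of $U$, so it is enough to check the identity after applying each
of them. By \eqref{R1}, \eqref{R2} and $[x_k,\Delta_0]=-y_k$, the map $\ell$ turns the
operators
\[
X_i,\quad X_j,\quad X_k\ (k\ne i,j),\quad\ad\be,\quad\ad\bh
\qquad\text{into}\qquad u,\quad-u,\quad0,\quad0,\quad u\partial_u.
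\]
Also $\ell_{ij}^\alpha\circ(\beta_1,\dots,\beta_n)=\ell_{ij}^{\alpha-\beta_i+\beta_j}$.
With $z=z_{ij}$, the image of $\eta-\varepsilon$ is the scalar form
\[
\omega_\alpha(u)=F_\alpha\,\dd z+\partial_uF_\alpha\,\frac{\dd\tau}{2\pi\ii}.
\]
Writing $\lambda$ for the translation of $z$ by $\lambda(\tau)$, we are left with
\[
\lambda^*\omega_\alpha(u)=e^{-2\pi\ii qu}\omega_{\alpha-\bar\lambda}(u),\qquad
g^*\omega_\alpha(u)=e^{2\pi\ii czu}\omega_\alpha(\nu u).
\]
Both follow from \eqref{F}. In each case the $u$-derivative of the exponential factor
cancels the $\dd\tau$-term of $\lambda^*\dd z=\dd z+q\,\dd\tau$, respectively of
$g^*\dd z=\dd z/\nu-cz\,\dd\tau/\nu^2$.
\end{proof}

\subsection{Flatness}

Let $R=\dd\eta-\frac12[\eta,\eta]$. By Proposition \ref{prop:equiv},
\begin{equation}\label{Req}
h^*R=\Ad(\cc_h)R\qquad(h\in\cJ).
\end{equation}

\begin{lemma}\label{lem:pole}
The form $R$ is holomorphic on $\C^n\times\HH$.
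\end{lemma}

\begin{proof}
The polar set of each homogeneous component of $R$ is a union of components of $\Diag$,
and $\cJ$ permutes these transitively. By \eqref{Req}, it suffices to work near a
general point of $H=\{z_1=z_2\}$. Put $t=t_{12}^0$. There
$\eta=t\,\dd z_{12}/z_{12}+\eta'$, with $\eta'$ holomorphic. Up to a holomorphic form,
$R$ equals $-(\dd z_{12}/z_{12})\wedge[t,\eta']$. So we must show that $t$ commutes
with the pull-back of $\eta'$ to $H$.

By \eqref{R2} and $[\Delta_0,t]=0$, the element $t$ commutes with the pull-backs of
$\eta_0$, of $\eta_{kl}$ and of $\eta_{k1}+\eta_{k2}$, for $k,l>2$. Indeed, on $H$ the
indices $1$ and $2$ enter these forms only through $y_1+y_2$ and
$t_{k1}^\alpha+t_{k2}^\alpha$. What remains is $\dd\tau/2\pi\ii$ times
\begin{equation}\label{residue}
\sum_\alpha k'_\alpha(X_1,0)t_{12}^\alpha
-\frac12\sum_{s,\gamma}A_{s,\gamma}\delta_{s,\gamma}
\equiv-\frac12\sum_{s,\gamma}A_{s,\gamma}
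\big(X_1^st_{12}^{-\gamma}+X_2^st_{12}^\gamma+\delta_{s,\gamma}\big)\pmod{\C t},
\end{equation}
where we used \eqref{A} and $A_{s,-\gamma}=(-1)^sA_{s,\gamma}$. The expression in
parentheses is $C_{12}^0+\delta_{s,\gamma}$. It commutes with $t$, because
$[\delta_{s,\gamma},t]=[t,C_{12}^0]$ by definition.
\end{proof}

\begin{proposition}\label{prop:flat}
We have $R=0$.
\end{proposition}

\begin{proof}
Write
$R=\sum_{i<j}R_{ij}\,\dd z_i\wedge\dd z_j+\sum_iR_{i\tau}\,\dd z_i\wedge\dd\tau$.
Modulo the ideal $\hat\ff_i$, the form $\eta$ involves neither $z_i$ nor $\dd z_i$.
Modulo terms of degree at least two, it equals $\eta_0$, which is flat. Hence $R_{ij}$
and $R_{i\tau}$ take values in $\hat\ff_i^{\ge2}$. By Lemma \ref{lem:pole} they are
entire in $z_i$.

Apply \eqref{Req} to the translations of $z_i$ by $1$ and by $\tau$. The coefficient of
$\dd z_i\wedge\dd z_j$ shows that $R_{ij}$, as a function of $z_i$, satisfies the
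hypotheses of Lemma \ref{lem:liouville}. So all the $R_{ij}$ vanish. The forms
$\dd z_k\wedge\dd\tau$ are invariant under translations, so the same argument now
applies to $R_{i\tau}$.
\end{proof}

Propositions \ref{prop:equiv} and \ref{prop:flat} give the first half of the main
result.

\begin{theorem}\label{thm:flat}
The connection $\dd-\eta$ descends to a flat connection on the principal $\G$-bundle
$\mathcal P_{n,\Gamma}$ over $\cM_{1,n}^\Gamma$. More generally, for every subgroup
$\Sigma'\subset\Gamma^n\rtimes\SG_n$, it descends to a flat connection on the
$\G\rtimes\Sigma'$-bundle over $\Sigma'\backslash\cM_{1,n}^\Gamma$ defined by $\cc$.
\qed
\end{theorem}

\subsection{Variations}\label{sec:var}

The reduced moduli space $\bar\cM_{1,n}^\Gamma$ is obtained by further dividing by the
simultaneous translations of the $z_i$. These preserve $\eta$, and they preserve the
image of $\cc$ in $\bar\G\rtimes\Sigma$. The contraction of $\eta$ with
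$\sum_i\partial_{z_i}$ is $-\sum_iy_i$, which vanishes in $\bar\ft$. Finally, the value
of $\cc$ on a diagonal element of $L^n$ becomes the corresponding element of the
diagonal $\Gamma\subset\Gamma^n$, which acts trivially on $\ft$. Hence Theorem
\ref{thm:flat} holds over $\bar\cM_{1,n}^\Gamma$, with $\bar\G$ and $\Sigma/\Gamma$ in
place of $\G$ and $\Sigma$.

Now fix $\tau$, and let $E_\tau=\C/(\Z+\tau\Z)\supset\Gamma$. The twisted configuration
space is
\[
\Conf_n=\{\zz\in E_\tau^n\mid z_i-z_j\notin\Gamma\text{ for }i\ne j\}.
\]
At fixed $\tau$, the form $\eta$ takes values in $\hat\ft$, and the restriction of
$\cc$ to $L^n\rtimes\SG_n$ takes values in $\exp(\hat\ft)\rtimes\Sigma$. We obtain a
flat $\exp(\hat\ft)$-bundle over $\Conf_n$, and a flat
$\exp(\hat\ft)\rtimes\Sigma$-bundle over $\Sigma\backslash\Conf_n$. The latter space is
the unordered configuration space of $E_\tau/\Gamma$.

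\section{Formality of twisted pure braid groups on the torus}\label{sec:formal}

\subsection{The monodromy morphism}

Put $\PB_{1,n}^\Gamma=\pi_1(\Conf_n)$ and $\B_{1,n}=\pi_1(\Sigma\backslash\Conf_n)$, so
that $\PB_{1,n}^\Gamma$ is the kernel of a surjection $\varphi_n:\B_{1,n}\to\Sigma$.
Lift a loop to a path in $\C^n$ from $\zz_0$ to $h\zz_0$, and solve $\dd Y=\eta Y$
along it with $Y(0)=1$. The monodromy of the loop is $Y(1)^{-1}\cc_h$. With paths
composed from left to right, this defines a morphism over $\Sigma$,
\[
\mu:\B_{1,n}\longrightarrow\exp(\hat\ft)\rtimes\Sigma.
\]

We write $\Pi(\C)$ for the prounipotent completion of a group $\Pi$. By its universal
property, this functor is right exact. The relative completion
$\B_{1,n}(\varphi_n,\C)$ is the universal proalgebraic extension of $\Sigma$ by a
prounipotent group that receives a lift of $\varphi_n$. The image of $\B_{1,n}$ is
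Zariski dense in it.

\subsection{Monodromy along a fibre}

Forgetting the last point of a configuration on a manifold is a locally trivial
fibration \cite{FN}. Apply this to $E_\tau/\Gamma$ and pass to finite covers. We get a
fibration $\Conf_n\to\Conf_{n-1}$ with connected fibre
\[
Z=E_\tau-\{z_j+\alpha\mid j<n,\ \alpha\in\Gamma\}.
\]
Along $Z$, the form $\eta$ takes values in $\hat\ff_n$ and the cocycle in
$\exp(\hat\ff_n)$.

\begin{proposition}\label{prop:fibre}
The morphism $\mu$ induces an isomorphism $\pi_1(Z)(\C)\to\exp(\hat\ff_n)$.
\end{proposition}

\begin{proof}
In the abelianization of $\hat\ff_n$ we have $\log\mu=-\int\eta+\log\cc_h$, and
\[
\eta|_Z=\Big(-y_n+\sum_{j<n,\ \alpha}k_\alpha(0,z_{nj})\,t_{nj}^\alpha\Big)\dd z_n.
\]
The function $k_\alpha(0,z)$ has poles only at the lifts of $\alpha$, with residue $1$.
So a positive loop around $z_j+\alpha$ has $\log\mu=-2\pi\ii\,t_{nj}^\alpha$. Loops
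along the periods $1$ and $\tau$ have $\log\mu=y_n$ and $\tau y_n-2\pi\ii x_n$, modulo
the span of the $t_{nj}^\alpha$.

For $n=1$ both groups are abelian, and we are done. For $n\ge2$, the group $\pi_1(Z)$
is free on a standard system of such loops, with one puncture omitted. By Proposition
\ref{prop:free}, $\mu$ induces a morphism between free pronilpotent Lie algebras of
finite rank which is bijective on abelianizations. Such a morphism is an isomorphism.
\end{proof}

\subsection{The formality isomorphism}

\begin{theorem}\label{thm:formal}
The completed monodromy morphisms
\[
\PB_{1,n}^\Gamma(\C)\longrightarrow\exp(\hat\ft_{1,n}^\Gamma)\qquad\text{and}\qquad
\B_{1,n}(\varphi_n,\C)\longrightarrow
\exp(\hat\ft_{1,n}^\Gamma)\rtimes(\Gamma^n\rtimes\SG_n)
\]
are isomorphisms.
\end{theorem}

\begin{proof}
For the first map we use induction on $n$, all groups being trivial for $n=0$. Modulo
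$\hat\ff_n$, the form and the cocycle are pulled back from $n-1$ points. So there is a
commutative diagram
\[
\xymatrix{
&\pi_1(Z)(\C)\ar[r]\ar[d]&\PB_{1,n}^\Gamma(\C)\ar[r]\ar[d]&
\PB_{1,n-1}^\Gamma(\C)\ar[r]\ar[d]&1\\
1\ar[r]&\exp(\hat\ff_n)\ar[r]&\exp(\hat\ft_{1,n}^\Gamma)\ar[r]&
\exp(\hat\ft_{1,n-1}^\Gamma)\ar[r]&1.}
\]
The top row is exact by the homotopy sequence of the fibration and right exactness. The
bottom row is exact by Proposition \ref{prop:free}. The outer vertical arrows are
isomorphisms, by Proposition \ref{prop:fibre} and by induction. Hence so is the middle
one.

Let $K$ be the kernel of $\B_{1,n}(\varphi_n,\C)\to\Sigma$. Since $\Sigma$ is finite,
the image of $\PB_{1,n}^\Gamma$ is dense in $K$, so $\PB_{1,n}^\Gamma(\C)\to K$ is
onto. The composite $\PB_{1,n}^\Gamma(\C)\to K\to\exp(\hat\ft)$ is an isomorphism.
Therefore $K\to\exp(\hat\ft)$ is an isomorphism, which gives the second statement.
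\end{proof}

\begin{remark}
The reduced version follows. The group $\pi_1(\Conf_n/E_\tau)$ is the quotient of
$\PB_{1,n}^\Gamma$ by the two diagonal loops. Their monodromies are $\exp\sum_iy_i$ and
$\exp\sum_i(\tau y_i-2\pi\ii x_i)$. By right exactness, its completion is
$\exp(\hat{\bar\ft})$. The last paragraph of the proof then applies with
$\Sigma/\Gamma$.
\end{remark}

\begin{remark}\label{rem:filtration}
Let $\mathfrak p$ be the Lie algebra of $\PB_{1,n}^\Gamma(\C)$. Define its weight
filtration by $\mathfrak p^1=\mathfrak p$,
$\mathfrak p^2=\ker(\mathfrak p\to H_1(E_\tau^n,\C))$ and, for $m\ge3$,
$\mathfrak p^m=\overline{\sum_{a+b=m}[\mathfrak p^a,\mathfrak p^b]}$. In degree one,
$\log\mu$ is the isomorphism $H_1(E_\tau^n,\C)\to V^n$ sending the periods to $y_i$ and
$\tau y_i-2\pi\ii x_i$. Since $\ft$ is generated in degrees $1$ and $2$, it follows
that $\mu$ maps $\mathfrak p^m$ onto $\hat\ft^{\ge m}$ for every $m$. So $\mu$
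identifies $\mathfrak p$ with the completion of its associated graded Lie algebra. This
is filtered-formality.
\end{remark}

\appendix

\section{Conventions, and comparison with \texorpdfstring{\cite{CG}}{[CG]}}

Numbering and formulas refer to the arXiv version of \cite{CG}. There $\be$, $\bh$ and
$k'_\alpha$ are called $\mathbf X$, $\mathbf d$ and $g_\alpha$, and $\eta$ is written
$\Delta\,\dd\tau+\sum_iK_i\,\dd z_i$. Nothing in this appendix is needed for the proofs
above.

\subsection{The Eisenstein coefficients}\label{app:A}

Definition \eqref{A} differs from the one printed in \cite{CG} in two ways, and both
changes are necessary.

First, the sign is opposite. With the other sign, the two sums on the left of
\eqref{residue} have equal brackets with $t$, instead of opposite ones. Already for
$\Gamma=0$ and $n=2$, the residue of $R$ then has a component in degree $6$ that is a
nonzero multiple of $A_{2,0}(\tau)[t,X_1^2t]\,\dd\tau$. Here $A_{2,0}$ is a nonzero
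Eisenstein series of weight $4$.

Second, we set $A_{0,0}=0$. As $\xi_{0,0}=0$, this coefficient plays no role in
flatness. But the constant term of $k'_0(u,0)$ is not modular, by \eqref{anomaly}, so
keeping it would violate Proposition \ref{prop:equiv}.

For $\Gamma=0$, our normalization is that of \cite{CEE}. Neither change affects the
connection at fixed $\tau$.

\subsection{Filtrations}

For $\Gamma=0$, the filtration of Remark \ref{rem:filtration} is the lower central
series. In general it is not, and filtered-formality for the lower central series, as
defined in \cite{SW}, can fail.

Take $\Gamma=\Z/2\Z$ and $n=3$, and put $s_{ij}=t_{ij}^0-t_{ij}^1$. Summing the last
relation \eqref{R2} over $\alpha$ and $\beta$, with signs $(-1)^\beta$, gives
\begin{equation}\label{inhom}
[s_{12},s_{13}]=-[T_{12},s_{23}].
\end{equation}
This element is nonzero by Proposition \ref{prop:free}. Suppose that $\hat\ft$ were
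isomorphic to the completed associated graded of its lower central series. It would
then have a continuous derivation $E$ inducing the identity on its abelianization.
Taking the part of degree zero and averaging, we may assume that $E$ preserves degrees
and commutes with $\Gamma^3$. Then $Ev_i=v_i$, so $ET_{12}=2T_{12}$. Also
$Es_{ij}=s_{ij}$, because commutators of degree two are $\Gamma^3$-invariant, while
$s_{ij}$ transforms by a nontrivial character. So $E$ multiplies the two sides of
\eqref{inhom} by $2$ and by $3$, a contradiction.

\end{document}
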